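\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IM}{IM}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
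\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\eu}{eu}

\title[Induction from Speh representations]{The Reducibility of Representations
of $p$-adic Groups Induced from Speh Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50, 20C08, 20G41}

\begin{document}

\begin{abstract}
We determine all points of reducibility, off the unitary axis, for induction
from a maximal parabolic subgroup of a quasi-split $p$-adic group, when the
inducing representation is built from Speh representations, generic discrete
series and their Aubert duals. One formula covers all types, including the
exceptional ones. It depends only on the action of the two copies of $SL_2$ in
the Arthur parameter on the dual nilradical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a $p$-adic field $F$, let $M$ be a maximal Levi
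subgroup and let $\sigma$ be an irreducible unitary representation of $M$. A basic
problem is to find the twists of $\sigma$ whose parabolic induction to $G$ is
reducible. Two classes of $\sigma$ have received most of the attention:
\begin{itemize}
\item Generic discrete series, for which the answer is given by
Langlands--Shahidi $L$-functions.
\item Characters, which give the degenerate principal series and have usually
been studied one group at a time.
\end{itemize}
An Arthur parameter involves two copies of $SL_2$, and in each of these classes
one of them acts trivially. Both act non-trivially for most Speh representations,
the local building blocks of the residual spectrum of $GL_n$. The same is true when
$\sigma$ is Steinberg on one factor of $M$ and trivial on another. In such cases
the induced representation is, in general, neither a standard module nor the Aubert
dual of one. This paper solves the problem for these $\sigma$, away from the
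unitary axis.

Suppose, for the moment, that $G$ is split, simple and simply-connected, and let
$\omega$ be the fundamental weight attached to $M$. Write
$\bigoplus_{j\geq1}\fn_j$ for the dual nilradical, graded by $\omega$, and $V_a$
for the irreducible $a$-dimensional representation of $SL_2$. Let $\sigma$ be an
Iwahori-spherical representation of $M$ with real infinitesimal character. Assume
that on each simple factor of $M$ it is a Speh representation, a generic discrete
series, or the Aubert dual of a generic discrete series. Let
$\psi:SL_2\times SL_2\to M^\vee$ be its Arthur parameter. The main result is
Theorem~\ref{Thm:main}, and in this setting it reads as follows.

\begin{Cor}\label{Cor:split}
Let $\chi$ be a unitary character of $F^\times$ and let $s\neq0$ be real. The
normalized induction $i_M^G\bigl(\sigma\otimes(\chi|\cdot|^s)\circ\omega\bigr)$ is
reducible if and only if, for some $j\geq1$ with $\chi^j=1$, the representation of
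$SL_2\times SL_2$ on $\fn_j$ has a summand $V_a\boxtimes V_b$ with
\[
j|s|=\frac{a+b}{2}.
\]
\end{Cor}

Theorem~\ref{Thm:main} allows any quasi-split group and any generic supercuspidal
support. It does not treat $s=0$, and it does not give the Jordan--H\"older series
at the points of reducibility.

The closest earlier results are the following.
\begin{itemize}
\item For generic discrete series, the criterion follows from Shahidi's theory
\cite{Sh} and the standard module conjecture \cite{HM}. Aubert duality then gives
the case in which the first $SL_2$ acts trivially.
\item Degenerate principal series are studied in \cite{Ja,BJ} for classical
groups, in \cite{Mu} for $G_2$ and in \cite{CJ} for $F_4$. Halawi and Segal
\cite{HS} treated $E_6$ by computer, and their paper is our starting point.
\item Products of two Speh representations of general linear groups are treated in
\cite{MW,Ta2,LM}.
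\item Induction from Speh representations to classical groups is treated in
\cite{LT,At}.
\end{itemize}
We use the result for general linear groups and one case of \cite{LT}. The main
new case is that of exceptional groups with both copies of $SL_2$ acting
non-trivially. The formula for all types also appears to be new.

The proof takes place on the space of Langlands parameters. Reducibility comes from
the Fourier transform of \cite{EM}, and irreducibility from vanishing cycles on a
Slodowy slice. The microlocal view of Arthur parameters is due to \cite{ABV}; see
\cite{CFMMX} for $p$-adic groups. For $GL_n$, Droschl \cite{Dr} has used singular
supports to bound the degrees that occur in hyperbolic restriction, and our
irreducibility test is related to that idea.

The contents are as follows.
\begin{itemize}
\item Section~\ref{Sec:prelim} fixes notation and states the results that we
quote on Hecke algebras.
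\item Section~\ref{Sec:method} proves a reducibility test and an irreducibility
test, valid for any Levi subgroup.
\item Section~\ref{Sec:main} proves the main theorem and tabulates it for $E_6$.
\item Appendices~\ref{App:classical} and~\ref{App:exceptional} contain the weight
computations for classical and exceptional Lie algebras.
\end{itemize}

\section{Preliminaries and Notations}\label{Sec:prelim}

\subsection{Graded Hecke Algebras}

Let $\fg$ be a complex reductive Lie algebra with adjoint group $\sG$, Cartan
subalgebra $\ft$ and a choice of simple roots. Let $\HH(\fg)$ be the graded Hecke
algebra of $\fg$ with all parameters equal to $1$. Its central characters are the
Weyl group orbits in $\ft$.

Fix a real element $\lambda\in\ft$. Let $\fg_n$ be the $n$-eigenspace of
$\ad\lambda$ and let $H=Z_\sG(\lambda)$. The group $H$ has finitely many orbits on
$\fg_1$. We write $\cO_y$ for the orbit of $y$ and $A(y)$ for the component group
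of its stabilizer. An invariant form identifies $\fg_{-1}$ with $\fg_1^*$, and the
conormal space to $\cO_y$ at $y$ is then $\{\eta\in\fg_{-1}:[y,\eta]=0\}$.

Consider the variety of pairs $(y,\fb)$, where $y\in\fg_1$ and $\fb$ is a Borel
subalgebra containing $y$ and $\lambda$. Let $\cP(\fg,\lambda)$ be the set of
simple perverse sheaves which occur, up to shift, in the direct image to $\fg_1$
of its constant sheaf. This set contains $\IC(\cO_y)$, with trivial local system,
for every $y$. For $\kappa\in\cP(\fg,\lambda)$, put $d_\kappa=\dim\supp\kappa$ and
let $\eu(\kappa_y)=\sum_i(-1)^i[H^i(\kappa_y)]$, a virtual representation of $A(y)$.

For a standard Levi subalgebra $\fm$, with group $\sM\subset\sG$, the corresponding
objects are $\fm_1$, $\cO_y^\fm$, $A_\fm(y)$, and so on. We write $\Ind$ for
induction from $\HH(\fm)$ to $\HH(\fg)$. We use three known facts.

\begin{enumerate}
\item[(F1)] The irreducible $\HH(\fg)$-modules with central character $\lambda$ are
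the modules $L_\kappa$, $\kappa\in\cP(\fg,\lambda)$. For $y\in\fg_1$, the total
standard module $E_y$ has a commuting action of $A(y)$, and in the Grothendieck
group
\[
[E_y]=\sum_\kappa(-1)^{d_\kappa}[L_\kappa]\otimes\eu(\kappa_y).
\]
See \cite{KL,Lu1,So2} and \cite[Ch.~8]{CG}. The form of the signs comes from the
vanishing of odd cohomology \cite{DLP}.

\item[(F2)] For $y\in\fm_1$ we have $[\Ind E_y^\fm]=[E_y]$, compatibly with the
action of $A_\fm(y)$. Indeed, the induction theorem (\cite[Theorem~1.18]{Lu2},
\cite[Appendix~B]{So2}) gives an isomorphism after a generic twist by the center of
$\fm$, and both characters are polynomial in the twist.

\item[(F3)] Let $\IM$ be the Iwahori--Matsumoto involution, which is $-1$ on the
simple reflections and on $\ft^*$. It commutes with $\Ind$. By \cite{EM} (see also
\cite{AO}), $\IM(L_\kappa)=L_{\cF\kappa}$, where $\cF\kappa\in\cP(\fg,-\lambda)$ is
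the Fourier transform of $\kappa$, a sheaf on $\fg_{-1}$.
\end{enumerate}

\subsection{Arthur Data}

A \emph{datum} is a pair $(\psi,\nu)$ of the following kind. The element
$\nu\in\ft$ is real and its centralizer $\fm$ is a standard Levi subalgebra. The
symbol $\psi$ stands for two commuting $\mathfrak{sl}_2$-triples $(e,h,f)$ and
$(e',h',f')$ in $\fm$, possibly zero, with $h,h'\in\ft$. Put
\[
\lambda=\nu+\tfrac12(h-h'),
\]
so that $e\in\fm_1$ and $e'\in\fm_{-1}$. Let $\sigma(\psi,\nu)$ be the irreducible
$\HH(\fm)$-module attached to $\IC(\cO_e^\fm)$, and let
\[
I(\psi,\nu)=\Ind\sigma(\psi,\nu).
\]
Exchanging the triples gives a datum $(\hat\psi,-\nu)$ with central character
$-\lambda$.

Under the two triples and $\ad\nu$, the Lie algebra $\fg$ is a sum of modules
$V_a\boxtimes V_b$ on which $\nu$ acts by a real scalar $c$. We call these the
\emph{summands} $(a,b,c)$. Their collection is stable under $c\mapsto-c$. The datum
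is \emph{resonant} if some summand has $|c|=(a+b)/2$.

We say that $\psi$ is \emph{of Speh type} if one of the following holds on each
simple factor of $\fm$:
\begin{itemize}
\item The factor is $\mathfrak{sl}_{ab}$ and its standard representation is
$V_a\boxtimes V_b$. The module is then the Speh module $u(a,b)$.
\item One of $e,e'$ is distinguished in the factor and the other is zero. The module
is then a generic discrete series or its dual.
\end{itemize}
For such $\psi$, the eigenvalues of $h$ and $h'$ on $\fm$ are even, and
\begin{equation}\label{Eq:dual}
\IM(\sigma(\psi,\nu))\cong\sigma(\hat\psi,-\nu).
\end{equation}
In the first case \eqref{Eq:dual} is the duality between $u(a,b)$ and $u(b,a)$
\cite{Ta1}. In the second, $\cF$ exchanges the constant sheaf and the skyscraper
sheaf at $0$.

\subsection{Representations of $p$-adic Groups}\label{Subsec:padic}

Let $G$ be quasi-split, let $M_0\subset M$ be standard Levi subgroups with $M$
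maximal, and let $\tau$ be a unitary generic supercuspidal representation of $M_0$.
Consider the finite length representations of $G$ whose constituents are supported
on twists of $\tau$ by positive unramified characters. By \cite{So1}, their category
is equivalent to that of finite-dimensional modules with real weights over an
extended graded Hecke algebra, compatibly with normalized induction. By
\cite{So3}, which builds on \cite[Appendix~A]{OS}, this algebra has equal
parameters. We may therefore write it as $\HH(\fg_\tau)\rtimes\Gamma$.

The Cartan subalgebra of $\fg_\tau$ is $\fa_{M_0,\C}^*$. Its roots are the linear
forms $\beta$ such that Harish-Chandra's $\mu$-function, on the real twists of
$\tau$, has poles along $\beta=\pm1$. The finite group $\Gamma$ preserves the simple
roots, and we let it act on $\fg_\tau$ by pinned automorphisms. If
$\omega\in\fa_M^*$ is the fundamental weight, then the algebra for $M$ is
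$\HH(\fm_\tau)\rtimes\Gamma_\omega$, where $\fm_\tau$ and $\Gamma_\omega$ are the
centralizers of $\omega$.

An irreducible representation $\sigma$ of $M$ is \emph{of Speh type} if, for some
such $\tau$, the following two conditions hold:
\begin{itemize}
\item The semisimple rank of $\fm_\tau$ is $\dim\fa_{M_0}^M$.
\item The module of $\sigma$ contains the $\HH(\fm_\tau)$-module $\sigma(\psi,0)$,
for some $\psi$ of Speh type in $\fm_\tau$.
\end{itemize}
For example, if $M$ is a product of general linear groups, then any tensor product
of Speh representations $u(\rho_i;a_i,b_i)$, with $\rho_i$ unitary supercuspidal, is
of Speh type.

\section{Method Outline}\label{Sec:method}

Fix a datum $(\psi,\nu)$ and write $\sigma=\sigma(\psi,\nu)$ and $I=I(\psi,\nu)$.
In this section $\fm$ need not be maximal. The method has four parts:
\begin{enumerate}
\item Express the multiplicities in $I$ through restriction of sheaves.
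\item Show that resonance forces reducibility.
\item Show that non-resonance, together with an inequality on $\nu$, forces
irreducibility.
\item Pass from $\HH(\fg)$ to $\HH(\fg)\rtimes\Gamma$.
\end{enumerate}

We use the slices
\[
S=e+(\fg_1\cap\ker\ad f),\qquad S^0=S\cap\fm .
\]
We have $\fg_1=[\fg_0,e]\oplus(\fg_1\cap\ker\ad f)$. The one-parameter subgroup of
$H$ generated by $\lambda-h/2$ fixes $e$ and has positive weights on $S$. Hence $S$
is transversal to every orbit that it meets, each such orbit has $e$ in its
closure, and $S\cap\overline{\cO_e}=\{e\}$. The same statements hold for $S^0$ in
$\fm_1$.

\subsection{Part I - Multiplicities}

The next lemma is a form of the known duality between induction and restriction of
sheaves; compare \cite{ABV,LR}.

\begin{Lem}\label{Lem:restriction}
For $\kappa\in\cP(\fg,\lambda)$, the following holds in the Grothendieck group of
equivariant constructible complexes on $\fm_1$:
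\begin{equation}\label{Eq:restriction}
(-1)^{d_\kappa}[\kappa|_{\fm_1}]
=\sum_{\theta\in\cP(\fm,\lambda)}(-1)^{d_\theta}\,[\Ind L_\theta:L_\kappa]\,[\theta].
\end{equation}
\end{Lem}

\begin{proof}
Expand both sides of (F2) by (F1) and compare the coefficients of $[L_\kappa]$. This
shows that the two sides of \eqref{Eq:restriction} have the same value of $\eu$, as
a virtual representation of $A_\fm(y)$, at every $y\in\fm_1$. These values determine
a class in the Grothendieck group.
\end{proof}

\begin{Cor}\label{Cor:Langlands}
Let $\kappa=\IC(\cO_e,\rho)\in\cP(\fg,\lambda)$. Then
$[I:L_\kappa]=\dim\rho^{A_\fm(e)}$. In particular, $L_{\IC(\cO_e)}$ occurs exactly
once in $I$.
\end{Cor}

\begin{proof}
The restriction $\kappa|_{S^0}$ is supported at $e$. Thus any $\theta$ that occurs in
\eqref{Eq:restriction} and has $e$ in its support is supported on the closure of
$\cO_e^\fm$. Now take stalks at $e$ and compare $A_\fm(e)$-invariants.
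\end{proof}

\begin{Cor}\label{Cor:integral}
Let $\fg^{\rm int}=\bigoplus_{n\in\Z}\fg_n$ and assume that
$\fm\subset\fg^{\rm int}$. The length of $I$ does not change when $\fg$ is replaced
by $\fg^{\rm int}$.
\end{Cor}

\begin{proof}
The pair $(H,\fg_1)$ is the same for both Lie algebras. The set $\cP(\fg,\lambda)$
consists of the summands of the direct images from the varieties
$H\times^{B\cap H}(\fb\cap\fg_1)$, where $\fb=\operatorname{Lie}B$ runs over the
Borel subalgebras containing $\ft$. These varieties depend only on
$\fb\cap\fg^{\rm int}$, which runs over all Borel subalgebras of $\fg^{\rm int}$
containing $\ft$. Hence $\cP(\fg,\lambda)=\cP(\fg^{\rm int},\lambda)$, and
Lemma~\ref{Lem:restriction} applies.
\end{proof}

\subsection{Part II - Reducibility Test}

For $\kappa\in\cP(\fg,\lambda)$, write $\supp\cF\kappa=\overline{H\eta}$ and put
$n(\kappa)=\dim\sG\eta$.

\begin{Prop}\label{Prop:red}
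Assume that \eqref{Eq:dual} holds and that the datum is resonant. Then $I$ has
constituents $L_{\kappa_1}$ and $L_{\kappa_2}$ with $n(\kappa_1)>n(\kappa_2)$.
\end{Prop}

\begin{proof}
By (F3) and \eqref{Eq:dual}, $\IM(I)=I(\hat\psi,-\nu)$. Applying
Corollary~\ref{Cor:Langlands} to this module gives a constituent $L_{\kappa_2}$ of
$I$ with $\supp\cF\kappa_2=\overline{He'}$. Thus $n(\kappa_2)=\dim\sG e'$.

Let $\kappa_1=\IC(\cO_e)$, so that $L_{\kappa_1}$ occurs in $I$. The singular support
of $\kappa_1$ contains the conormal bundle of $\cO_e$. Up to a sign, the Fourier
transform preserves singular supports in $\fg_1\times\fg_{-1}$
\cite[Theorem~5.5.5]{KS}. Therefore $\supp\cF\kappa_1$ contains every element of
$\fg_{-1}$ that commutes with $e$.

Choose a summand $(a,b,c)$ with $c=-(a+b)/2$, and a vector $w\neq0$ in it that is
killed by $e$ and $f'$. The eigenvalue of $\lambda$ on $w$ is
\[
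c+\tfrac{a-1}2+\tfrac{b-1}2=-1.
\]
Hence $e'+w\in\supp\cF\kappa_1$. This is a point, other than $e'$, of the Slodowy
slice $e'+\ker\ad f'$. Consequently
$n(\kappa_1)\geq\dim\sG(e'+w)>\dim\sG e'$.
\end{proof}

\subsection{Part III - Irreducibility Test}

Non-resonance enters through two lemmas. The first controls component groups.

\begin{Lem}\label{Lem:components}
Assume that the datum is not resonant. Let $g$ be an automorphism of $\fg$ fixing
$\lambda$ and $e$. Then there is $k\in Z_\sG(\lambda,e)^\circ$ such that $kg$ fixes
both triples and $\nu$. In particular, the map $A_\fm(e)\to A(e)$ is surjective.
\end{Lem}

\begin{proof}
Any two triples through $e$ with neutral element in $\fg_0$ are conjugate under
$Z_\sG(\lambda,e)^\circ$, by the graded form of Kostant's theorem \cite[\S3]{Lu3}.
So we may assume that $g$ fixes $(e,h,f)$. Then $g$ preserves the centralizer $\fz$
of this triple, and its grading by $\lambda$.

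The cokernel of $\ad e':\fz_0\to\fz_{-1}$ is spanned by the vectors of $\fz_{-1}$
killed by $f'$. Such a vector lies in a summand $(1,b,c)$ with $c+(b-1)/2=-1$,
which non-resonance excludes. Hence $e'$ has an open orbit in $\fz_{-1}$ under the
connected group with Lie algebra $\fz_0$. The orbit of $ge'$ is open too, so the
two orbits coincide and we may assume that $ge'=e'$.

By Kostant's theorem in $\fz$, we may also assume that $g$ fixes $(e',h',f')$. Then
$g$ fixes $\nu=\lambda-(h-h')/2$. The last claim follows from $Z_\sG(\nu)=\sM$.
\end{proof}

For the second lemma, let $\ell:S\to\C$ be the function
$\ell(e+u)=\langle e',u\rangle$ and let $Z=\{\operatorname{Re}\ell\geq0\}$. For
$\kappa\in\cP(\fg,\lambda)$, transversality shows that
\[
\cK=\kappa|_S[-\dim\cO_e]
\]
is an intersection complex on $S$.

\begin{Lem}\label{Lem:Morse}
If the datum is not resonant, then the stalk $(R\Gamma_Z\cK)_e$ is concentrated in
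degree $0$.
\end{Lem}

\begin{proof}
The restriction of $R\Gamma_Z\cK$ to $\ell^{-1}(0)$ is the complex of vanishing
cycles of $\cK$. It is perverse \cite[Exercise~VIII.13, Corollary~10.3.13]{KS}, and
it is supported at points where $d\ell\in\MS(\cK)$. So it is enough to show that no
point $e+u\neq e$ near $e$ has this property.

The singular support of $\kappa$ consists of commuting pairs, and $S$ is
non-characteristic for $\kappa$. The annihilator of $\fg_1\cap\ker\ad f$ in
$\fg_{-1}$ is $\fg_{-1}\cap[f,\fg]$. Thus, if $d\ell\in\MS(\cK)$ at $e+u$, there is
$\eta\in\fg_{-1}\cap[f,\fg]$ with $[e+u,e'+\eta]=0$. That is,
\begin{equation}\label{Eq:critical}
[u,e']+[e,\eta]=-[u,\eta].
\end{equation}

We claim that the left-hand side is an injective linear function of $(u,\eta)$. Its
two terms lie in the complementary subspaces $\ker\ad f$ and $[e,\fg]$. The map
$\ad e$ is injective on $[f,\fg]$. Finally, on a vector killed by $f$ and $e'$ in a
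summand $(a,b,c)$, the eigenvalue of $\lambda$ is $c-(a+b)/2+1$. This differs from
$1$ by non-resonance, so $\ad e'$ is injective on $\fg_1\cap\ker\ad f$. The claim
follows.

Equation \eqref{Eq:critical} now gives $\|u\|+\|\eta\|\leq C\|u\|\|\eta\|$ for a
constant $C$. If $\|u\|<1/C$, this forces $u=0$.
\end{proof}

\begin{Prop}\label{Prop:irr}
Assume that the datum is not resonant, and that
\begin{equation}\label{Eq:range}
|c|\geq\tfrac{b-1}2\quad\text{for every summand $(a,b,c)$ with $c\neq0$.}
\end{equation}
Then $I$ is irreducible.
\end{Prop}

\begin{proof}
Let $L_\kappa$ be a constituent of $I$. By Lemma~\ref{Lem:restriction},
$e\in\supp\kappa$. It suffices to prove that $\supp\kappa=\overline{\cO_e}$. Indeed,
$A_\fm(e)\to A(e)$ is surjective by Lemma~\ref{Lem:components}, so
Corollary~\ref{Cor:Langlands} then shows that $\kappa=\IC(\cO_e)$ and that $I$ has
length one.

Suppose that $\supp\kappa$ is larger. The support condition for intersection
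complexes gives
\begin{equation}\label{Eq:stalk}
H^i(\cK_e)=0\quad\text{for } i\geq0.
\end{equation}
We derive a contradiction in three steps.

\medskip\noindent\textbf{Contraction.}
Consider a vector killed by $f$ in a summand $(a,b,c)$ with $c<0$. The eigenvalue of
$\lambda$ on it is at most $c+(b-1)/2$, which is at most $0$ by \eqref{Eq:range}.
So $\nu$ has no negative weights on $S$.

Choose a cocharacter of the center of $\sM$ that has the same sign as $\nu$ on every
root. It acts on $S$ and contracts it onto $S^0$. Let $i:S^0\to S$ be the inclusion
and $p:S\to S^0$ the projection. In this situation $i^*$ is a hyperbolic
localization functor. By Braden's theorem \cite{Br}, $i^*\cK$ is a direct sum of
shifts of simple perverse sheaves.

Since $e'\in\fm$, we have $\ell=\ell\circ p$, and hence $Z=p^{-1}(Z\cap S^0)$. Both
$\cK$ and $R\Gamma_Z\cK$ are locally constant along the orbits of the subgroup
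$\R_{>0}$ of the cocharacter. For such complexes $i^*\cong Rp_*$
\cite[Proposition~3.7.5]{KS}; here weighted polar coordinates identify the action of
$\R_{>0}$ with scalar multiplication on the fibers of $p$. It follows that
\begin{equation}\label{Eq:Morse}
i^*R\Gamma_Z\cK\cong Rp_*R\Gamma_Z\cK\cong R\Gamma_{Z\cap S^0}Rp_*\cK
\cong R\Gamma_{Z\cap S^0}\,i^*\cK .
\end{equation}

\medskip\noindent\textbf{Absence of skyscrapers.}
Let $\delta_e$ be the skyscraper sheaf at $e$, and suppose that $\delta_e[m]$ is a
summand of $i^*\cK$. Then $H^{-m}(\cK_e)\neq0$, so $m>0$ by \eqref{Eq:stalk}. By
\eqref{Eq:Morse} we also have $H^{-m}(R\Gamma_Z\cK)_e\neq0$, so $m=0$ by
Lemma~\ref{Lem:Morse}. Hence there is no such summand. As $i^*\cK$ is semi-simple,
the coefficient of $\delta_e$ in $[\kappa|_{S^0}]$, in the basis of simple perverse
sheaves on $S^0$, is zero.

\medskip\noindent\textbf{Comparison of coefficients.}
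Restrict \eqref{Eq:restriction} to $S^0$. If $\theta=\IC(\cO_e^\fm,\rho)$, then
$(-1)^{d_\theta}[\theta|_{S^0}]=\dim\rho\cdot[\delta_e]$. For any other $\theta$,
the restriction $\theta|_{S^0}$ is either zero or a shifted intersection complex
whose support has pure positive dimension, so it does not involve $\delta_e$.
Therefore
\[
0=\sum_\rho\dim\rho\cdot\bigl[\Ind L_{\IC(\cO_e^\fm,\rho)}:L_\kappa\bigr]
\geq[I:L_\kappa]>0,
\]
which is absurd.
\end{proof}

If \eqref{Eq:dual} holds, we may apply the proposition to $\IM(I)$. In that case
\eqref{Eq:range} may be replaced by the same condition with $a$ in place of $b$.

\subsection{Part IV - Extended Algebras}

Let $\Gamma$ be a finite group acting on $\fg$ by pinned automorphisms. Assume that
$\nu$ is dominant or anti-dominant, and let $\Gamma_\nu$ be its stabilizer. Let
$\Sigma$ be an irreducible $\HH(\fm)\rtimes\Gamma_\nu$-module containing $\sigma$,
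and let $J$ be the $\HH(\fg)\rtimes\Gamma$-module induced from $\Sigma$.

\begin{Prop}\label{Prop:Clifford}
\leavevmode
\begin{enumerate}
\item If \eqref{Eq:dual} holds and the datum is resonant, then $J$ is reducible.
\item If the datum is not resonant and $I$ is irreducible, then $J$ is irreducible.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The restriction of $J$ to $\HH(\fg)$ contains $I$. If $J$ were irreducible, all
constituents of this restriction would be conjugate under $\Gamma$. They would then
have the same value of $n(\cdot)$, contrary to Proposition~\ref{Prop:red}.

(2) Let $\Gamma_0$ be the stabilizer of $\sigma$ in $\Gamma_\nu$. By Clifford theory,
$\Sigma$ is induced from $\sigma\otimes U$, where $U$ is an irreducible projective
representation of $\Gamma_0$. Hence $J$ is induced from the
$\HH(\fg)\rtimes\Gamma_0$-module $I\otimes U$. It is irreducible provided that
$\Gamma_0$ is the full stabilizer of $I$ in $\Gamma$.

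Let $\gamma\in\Gamma$ stabilize $I$, which equals $L_{\IC(\cO_e)}$ by
Corollary~\ref{Cor:Langlands}. Then $g\gamma$ fixes $\lambda$ and $e$ for some
$g\in\sG$. By Lemma~\ref{Lem:components}, we can choose $g$ so that $g\gamma$ fixes
$\psi$ and $\nu$. The elements $\gamma\nu$ and $\nu$ are then conjugate and lie in
the same closed Weyl chamber, so $\gamma\nu=\nu$ and $g\in\sM$. Thus $\gamma\psi$ is
$\sM$-conjugate to $\psi$, and $\gamma\in\Gamma_0$.
\end{proof}

\section{Representations Induced from Speh Representations}\label{Sec:main}

\subsection{The Criterion}

We first state the result for graded Hecke algebras.

\begin{Thm}\label{Thm:graded}
Let $(\psi,\nu)$ be a datum such that $\psi$ is of Speh type and $\fm$ has
semisimple corank at most one in $\fg$. Then $I(\psi,\nu)$ is reducible if and only
if the datum is resonant.
\end{Thm}

\begin{proof}
\textbf{Reducibility.} This is Proposition~\ref{Prop:red}.

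\medskip\noindent\textbf{Irreducibility.}
Assume that the datum is not resonant. Since $h$ and $h'$ are even on $\fm$, we have
$\fm\subset\fg^{\rm int}$. By Corollary~\ref{Cor:integral}, we may replace $\fg$ by
$\fg^{\rm int}$; the datum remains non-resonant. If now $\fg=\fm$, there is nothing
to prove. Otherwise exactly one simple ideal of $\fg$ is not contained in $\fm$, and
the other ideals do not affect the length of $I(\psi,\nu)$.

We may therefore assume that $\fg$ is simple, that $\fm$ is maximal, and that
$\ad\lambda$ has integral eigenvalues. Write $\nu=\pm s\omega$, where $s>0$ and
$\omega$ is the fundamental coweight. Let $\fn_j$ be the $j$-eigenspace of
$\pm\omega$. Let $A$ and $B$ be the largest eigenvalues of $h/2$ and $h'/2$ on
$\fn_1$.

Since $\fn_j=[\fn_1,\fn_{j-1}]$ for $j\geq2$, the eigenvalues of $h/2$ and $h'/2$ on
$\fn_j$ are at most $jA$ and $jB$. By Proposition~\ref{Prop:irr} and the remark
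after it, $I(\psi,\nu)$ is irreducible whenever
\begin{equation}\label{Eq:min}
s\geq\min(A,B).
\end{equation}
Appendix~\ref{App:exceptional} shows that non-resonance and integrality imply
\eqref{Eq:min} when $\fg$ is exceptional. Appendix~\ref{App:classical} shows the same
for classical $\fg$, apart from two families in which irreducibility follows from
published results.
\end{proof}

We return to the notation of Subsection~\ref{Subsec:padic}.

\begin{Thm}\label{Thm:main}
Let $G$ be a quasi-split reductive $p$-adic group and $M$ a maximal Levi subgroup.
Let $\sigma$ be a representation of $M$ of Speh type, with associated $\tau$ and
$\psi$. For real $s\neq0$, the representation $i_M^G(\sigma\otimes|\omega|^s)$ is
reducible if and only if $\fg_\tau$ has a summand $V_a\boxtimes V_b$ on which
$s\omega$ acts by $(a+b)/2$.
\end{Thm}

\begin{proof}
Put $\nu=s\omega$. Since $s\neq0$, the centralizers of $\nu$ in $\fg_\tau$ and
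$\Gamma$ are $\fm_\tau$ and $\Gamma_\omega$. The rank condition on $\fm_\tau$ shows
that it has semisimple corank at most one. The induced representation corresponds
to a module $J$ as in Part~IV, so the claim follows from Theorem~\ref{Thm:graded}
and Proposition~\ref{Prop:Clifford}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:split}]
Take $M_0$ to be a split maximal torus and $\tau=\chi\circ\omega$. The roots of
$\fg_\tau$ are the coroots $\alpha^\vee$ of $G$ with $\tau\circ\alpha^\vee=1$. Thus
$\fg_\tau$ is the sum of the Lie algebra of $M^\vee$, the spaces $\fn_j$ with
$\chi^j=1$, and their duals. The representation $\sigma\otimes\chi\circ\omega$ is of
Speh type, and $s\omega$ acts on $\fn_j$ by $js$.
\end{proof}

\subsection{The Exceptional Group of Type $E_6$}

We number the nodes as Bourbaki does. On a factor of type $A$, the label $(a,b)$
denotes $u(a,b)$. Thus $(n,1)$ is the Steinberg representation and $(1,n)$ is the
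trivial one. The table lists the values of $|s|$ contributed by each $\fn_j$. The
column of $\fn_j$ applies exactly when $\chi^j=1$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M$ & $\sigma$ & $\fn_1$ & $\fn_2$ & $\fn_3$\\ \hline
$M_1$: $D_5$ & trivial & $3,6$ & & \\ \hline
$M_2$: $A_5$ & trivial & $\frac52,\frac72,\frac{11}2$ & $\frac12$ & \\
 & $(2,3)$ & $\frac52,\frac72$ & $\frac12$ & \\ \hline
$M_3$: $A_4A_1$ & trivial & $\frac32,\frac52,\frac72,\frac92$ & $\frac32$ & \\
 & $(5,1),(1,2)$ & $\frac52,\frac92$ & $\frac32$ & \\ \hline
$M_4$: $A_2A_2A_1$ & trivial & $\frac32,\frac52,\frac72$ & $\frac12,1,\frac32$ & $\frac12$\\
 & $(3,1),(3,1),(1,2)$ & $\frac32,\frac52,\frac72$ & $\frac12,1,\frac32$ & $\frac12$\\
 & $(3,1),(1,3),(1,2)$ & $\frac52,\frac72$ & $\frac32$ & $\frac12$\\ \hline
\end{tabular}
\end{center}

The rows for trivial $\sigma$ agree with all the entries for $s\neq0$ in the
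reducibility tables of \cite{HS}. Up to duality and symmetry, the other rows give all
remaining cases of Corollary~\ref{Cor:split} in which both copies of $SL_2$ act
non-trivially.

Larger groups are no harder. For instance, take $u(2,4)$ on the Levi subgroup of
type $A_7$ in $E_8$. Then
\begin{gather*}
\fn_1=V_4\boxtimes V_4\ \oplus\ V_2\boxtimes(V_8\oplus V_6\oplus V_4\oplus V_2),\\
\fn_2=V_3\boxtimes(V_5\oplus V_1)\ \oplus\ V_1\boxtimes(V_7\oplus V_3),
\qquad \fn_3=V_2\boxtimes V_4 .
\end{gather*}
For $\chi=1$ and $s\neq0$, the induced representation is therefore reducible exactly
when $|s|\in\{1,2,3,4,5\}$.

\appendix

\section{Classical Lie Algebras}\label{App:classical}

In both appendices we keep the assumptions made in the proof of
Theorem~\ref{Thm:graded}. Thus $\fg$ is simple, $\fm$ is maximal, $\ad\lambda$ has
integral eigenvalues, and the datum is not resonant. Results on $p$-adic groups are
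transferred to graded Hecke algebras by Subsection~\ref{Subsec:padic}, with $\tau=1$.

\subsection{Type $A$}

By \cite[I.6.3]{MW} and \cite{Ta2,LM}, the product $u(a,b)|\cdot|^s\times u(a',b')$ is
reducible if and only if $|s|$ belongs to the progression, with step $1$,
\begin{equation}\label{Eq:GL}
\frac{|a-a'|+|b-b'|}2+1,\ \dots,\ \frac{a+a'+b+b'}2-1 .
\end{equation}
Here $\fn_1=(V_a\otimes V_{a'})\boxtimes(V_b\otimes V_{b'})$. By the Clebsch--Gordan
formula, \eqref{Eq:GL} is exactly the set of resonant values.

\subsection{Types $B$, $C$ and $D$}

Write $\fm=\mathfrak{gl}_{ab}\oplus\fg'$, where $\fg'$ is orthogonal or symplectic
with standard representation $E$, possibly zero. The first factor acts on
$X=V_a\boxtimes V_b$, and $\nu$ acts on $X$ by $t>0$. Put $Y=\Lambda^2X$ if $\fg$ is
orthogonal and $Y=\Sym^2X$ if $\fg$ is symplectic.
\begin{itemize}
\item If $E\neq0$, then $\fn_1=X\otimes E$, $\fn_2=Y$ and $s=t$.
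\item If $E=0$, then $\fn_1=Y$ and $s=2t$.
\end{itemize}
In both cases $2t\in\Z$. We say that the parity is \emph{good} if
$2t\equiv a+b\pmod2$ for orthogonal $\fg$, or $2t\equiv a+b+1\pmod 2$ for symplectic
$\fg$. The eigenvalues of $(h-h')/2$ on $E$ lie in $\Z$ in the orthogonal case and
in $\frac12+\Z$ in the symplectic case. So integrality forces good parity when
$E\neq0$.

\medskip\noindent\textbf{Good parity.}
We have
\[
Y=\bigoplus V_{2a-1-2i}\boxtimes V_{2b-1-2k}\qquad(0\leq i<a,\ 0\leq k<b),
\]
where $i+k$ is odd for $\Lambda^2$ and even for $\Sym^2$. The summand indexed by
$(i,k)$ is resonant when $2t=a+b-1-(i+k)$. These values include every positive
integer of good parity below $a+b$. Hence non-resonance gives $t\geq(a+b)/2$.

If $E=0$, then $A\leq a-1<s$. If $E\neq0$, let $A'$ and $B'$ be the largest
eigenvalues of $h/2$ and $h'/2$ on $E$. One of them is $0$, except in two cases.
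For $\fg'=\mathfrak{so}_4$ we may have $A'=B'=\frac12$, and for
$\fg'=\mathfrak{so}_6$ with $u(2,2)$ we have $A'=B'=1$. Up to exchanging the triples,
we may thus assume that $A'\leq1$. Then
\[
A=\tfrac{a-1}2+A'\leq\tfrac{a+b}2\leq s .
\]
So \eqref{Eq:min} holds.

\medskip\noindent\textbf{Bad parity.}
Now $E=0$. Let $\pi=u(a,b)|\cdot|^t$. The exponents in the cuspidal support of $\pi$
lie in $\frac12+\Z$ if $\fg$ is orthogonal and in $\Z$ if $\fg$ is symplectic. By
Corollary~\ref{Cor:integral}, it suffices to prove that $\pi\rtimes1$ is irreducible
for $Sp_{2ab}(\mathbb Q_p)$ in the first case and for $SO_{2ab+1}(\mathbb Q_p)$ in
the second. In each case, the cuspidal support of $\pi$ contains no character $\rho$
for which $\rho\rtimes1$ is reducible.

Under this condition, and for a ladder representation $\pi$,
\cite[Theorem~1.2]{LT} states that $\pi\rtimes1$ is irreducible if and only if
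$\pi_+\times(\tilde\pi)_+$ is irreducible. Here $\tilde\pi$ is the contragredient,
and the subscript $+$ retains the segments of the Zelevinsky multisegment that have
positive center.

The multisegment of $\pi$ consists of $a$ segments of length $b$, whose centers form
a progression with step $1$ in $\frac12\Z$. If $\pi_+$ or $(\tilde\pi)_+$ has no
segments, we are done. Otherwise they are twists of $u(a_+,b)$ and $u(a_-,b)$ for
some $a_\pm\geq1$, and their smallest centers are equal. The two twists therefore
differ by $|a_+-a_-|/2$, and the product is irreducible by \eqref{Eq:GL}.

\section{Exceptional Lie Algebras}\label{App:exceptional}

We prove \eqref{Eq:min}. The $\fm$-module $\fn_1$ is irreducible, and $h$ and $h'$
are even on $\fm$. Integrality therefore gives
\[
s\equiv A+B\pmod\Z .
\]
In particular $s\geq\frac12$, so only the cases with $\min(A,B)\geq1$ need attention.

The module $\fn_1$ is a tensor product over the simple factors of $\fm$, and $A$ and
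$B$ are sums of contributions from these factors. If one triple is zero, then
$\min(A,B)=0$. This covers $G_2$ and every Levi subalgebra of type $B_3$, $C_3$,
$D_n$, $E_6$, $E_7$ or $A_6$. In the other cases, a factor of type $A_1$ acts on
$\fn_1$ through $\C^2$ and contributes $\frac12$. So $\min(A,B)\leq\frac12$ for the
types $A_2A_1$, $A_4A_1$, $A_6A_1$, $D_5A_1$ and $E_6A_1$. This also completes $F_4$.

The remaining Levi subalgebras are listed below, with the parts of their nilradicals
that we need. We do not distinguish a representation from its dual.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|}
\hline
$\fg$ & $\fm$ & $\fn_1$ & \\ \hline
$E_6$ & $A_5$ & $\Lambda^3\C^6$ & $\fn_2=\C$\\
$E_6$ & $A_2A_2A_1$ & $\C^3\otimes\C^3\otimes\C^2$ & $\fn_3=\C^2$\\
$E_7$ & $A_5A_1$ & $\Lambda^2\C^6\otimes\C^2$ & $\fn_3=\C^2$\\
$E_7$ & $A_3A_2A_1$ & $\C^4\otimes\C^3\otimes\C^2$ & $\fn_3=\C^4\otimes\C^2$, \ $\fn_4=\C^3$\\
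$E_7$ & $A_4A_2$ & $\Lambda^2\C^5\otimes\C^3$ & \\
$E_8$ & $A_7$ & $\Lambda^3\C^8$ & $\fn_3=\C^8$\\
$E_8$ & $A_4A_2A_1$ & $\C^5\otimes\C^3\otimes\C^2$ & $\fn_6=\C^5$\\
$E_8$ & $A_4A_3$ & $\Lambda^2\C^5\otimes\C^4$ & $\fn_5=\C^4$\\
$E_8$ & $D_5A_2$ & $\C^{16}\otimes\C^3$ & $\fn_4=\C^3$\\ \hline
\end{tabular}
\end{center}

The next table lists every $\psi$ of Speh type with $\min(A,B)\geq1$, up to
exchanging the two triples and permuting isomorphic factors. The fifth column gives
the only possible value of $s$ with $0<s<\min(A,B)$ and $s\equiv A+B\pmod\Z$. The last
column gives a summand which is resonant at that value.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\fg$ & $\fm$ & $\psi$ & $(A,B)$ & $s$ & resonant summand\\ \hline
$E_6$ & $A_5$ & $(2,3)$ & $(\frac32,2)$ & $\frac12$ & $\fn_2=V_1\boxtimes V_1$\\
$E_6$ & $A_2A_2A_1$ & $(3,1),(1,3),(1,2)$ & $(1,\frac32)$ & $\frac12$ & $\fn_3=V_1\boxtimes V_2$\\ \hline
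$E_7$ & $A_5A_1$ & $(2,3),(2,1)$ & $(\frac32,2)$ & $\frac12$ & $\fn_3=V_2\boxtimes V_1$\\
$E_7$ & $A_5A_1$ & $(2,3),(1,2)$ & $(1,\frac52)$ & $\frac12$ & $\fn_3=V_1\boxtimes V_2$\\
$E_7$ & $A_3A_2A_1$ & $(4,1),(1,3),(1,2)$ & $(\frac32,\frac32)$ & $1$ & $\fn_3=V_4\boxtimes V_2$\\
$E_7$ & $A_3A_2A_1$ & $(4,1),(1,3),(2,1)$ & $(2,1)$ & none & \\
$E_7$ & $A_3A_2A_1$ & $(2,2),(3,1),(1,2)$ & $(\frac32,1)$ & $\frac12$ & $\fn_4=V_3\boxtimes V_1$\\
$E_7$ & $A_4A_2$ & $(5,1),(1,3)$ & $(3,1)$ & none & \\ \hline
$E_8$ & $A_7$ & $(2,4)$ & $(\frac32,\frac72)$ & $1$ & $\fn_3=V_2\boxtimes V_4$\\
$E_8$ & $A_4A_2A_1$ & $(5,1),(1,3),(1,2)$ & $(2,\frac32)$ & $\frac12$ & $\fn_6=V_5\boxtimes V_1$\\
$E_8$ & $A_4A_2A_1$ & $(5,1),(1,3),(2,1)$ & $(\frac52,1)$ & $\frac12$ & $\fn_6=V_5\boxtimes V_1$\\
$E_8$ & $A_4A_3$ & $(5,1),(1,4)$ & $(3,\frac32)$ & $\frac12$ & $\fn_5=V_1\boxtimes V_4$\\
$E_8$ & $D_5A_2$ & $e$ distinguished, $(1,3)$ & $(A,1)$ & $\frac12$ & $\fn_4=V_1\boxtimes V_3$\\ \hline
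\end{tabular}
\end{center}

In every row with a value of $s$, the displayed summand
$\fn_j=V_a\boxtimes V_b$ satisfies $js=(a+b)/2$. A non-resonant datum therefore
satisfies \eqref{Eq:min}. This completes the proof of Theorem~\ref{Thm:graded}.

\end{document}
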